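\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bfA{\mathsf{A}}
\def\bfV{\mathsf{V}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\Geo{\mathsf{GlobHypAffGreen}}
\def\VecBiLin{\mathsf{VecBiLin}}
\def\astAlg{{^\ast}\mathsf{Alg}}
\def\PhSp{\mathfrak{PhSp}}
\def\CCR{\mathfrak{CCR}}
\def\CAR{\mathfrak{CAR}}
\def\QFT{\mathfrak{A}}
\def\supp{\operatorname{supp}}
\def\vol{\mathrm{vol}_M}
\def\lin{\mathrm{lin}}
\def\WF{\mathrm{WF}}
\def\oone{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

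\title{A short proof of local covariance\\ for quantum field theories on affine bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in full generality, of the theorem of Benini, Dappiaggi and Schenkel that bosonic and fermionic field theories on affine bundles are locally covariant quantum field theories. Observables are treated as functionals, so that no formal adjoint of an affine operator is needed. Morphisms are injective because they fix the constant observables, which form the null space. The time-slice axiom follows from one partition of unity adapted to the given Cauchy surface, with no splitting theorem and no auxiliary Cauchy surfaces. The same description also yields the linearization of these theories and the induction of states satisfying the microlocal spectrum condition.
\end{abstract}

\section{Introduction}\label{sec:intro}

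General local covariance \cite{BFV} requires a quantum field theory to be a functor which turns embeddings of globally hyperbolic spacetimes into injective homomorphisms of algebras, and which obeys causality and the time-slice axiom. For linear field equations with Green's operators, such functors were constructed in \cite{BGP,BG}. Benini, Dappiaggi and Schenkel \cite{BDS} replaced vector bundles by affine bundles, which covers for instance fields driven by external sources. Their main theorem states that an affine field equation with formally self-adjoint Green-hyperbolic linear part defines a locally covariant theory, both classically \cite[Theorems 5.4--5.6]{BDS} and after bosonic or fermionic quantization \cite[Theorems 6.3 and 6.4]{BDS}.

The known proof has two sources of complication. The first is that observables are labelled by sections of the vector dual bundle. This requires formal adjoints of affine operators, which are not unique, and two successive quotients. The supports of the labels must then be followed through the proofs of injectivity and of the time-slice axiom, even for labels which represent constants. The second is that the time-slice argument invokes the splitting theorem of Bernal and S\'anchez \cite{BS} to find two further Cauchy surfaces in the smaller spacetime, and transfers them to the larger one. Fewster and Schenkel \cite{FS} gave a simpler description of the observables of the inhomogeneous Klein--Gordon field, as pairs of a test function and a number, but they take injectivity, causality and the time-slice axiom from \cite{BDS}. Auxiliary Cauchy surfaces also enter the other time-slice arguments known to us, including those for linear fields; see \cite[Lemma 4.5.6]{BGP}, \cite[Lemma 3.1]{FV} and \cite{CF,Benini}.

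Our aim is to prove the same theorem without these steps. We take the affine functionals themselves as observables, so that morphisms act by composition and a constant carries no support. A map preserving a bilinear form can annihilate only null vectors. Here the null vectors are the constants, which every morphism fixes, and injectivity follows. For the time-slice axiom, let $U$ be an open set containing a Cauchy surface $\Sigma$. We use a partition of unity subordinate to the three sets $I^-(\Sigma)$, $U$ and $I^+(\Sigma)$. Nothing about the causal structure of $U$ or the regularity of $\Sigma$ is needed. Beyond the definitions, the proof of the main theorem uses only the elementary causal facts (C1) and (C2) below. It quotes no result of \cite{BDS} or of the linear theory.

Several ingredients are borrowed. Functionals serve as motivation in \cite{BDS}, where the null space is also computed, and our description of them is a version of that in \cite{FS} which needs no reference section. That kernels lie in null spaces is a familiar observation, used for gauge theories in \cite[Section 6]{BSS}. Lemma \ref{lem:green} is standard \cite{BG}. The cutoff method for the time-slice axiom goes back to Dimock \cite{Dimock}, and the combination of Green's operators in Lemma \ref{lem:slice} occurs, with a two-element partition of unity, in \cite[Lemma 3.2.10]{Benini}. Our contribution is the three-set cover, which we have not seen used for this purpose, and the resulting short route to the theorem.

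The paper is arranged as follows. Section \ref{sec:prelim} fixes the setting and proves what we need about Green's operators. Section \ref{sec:classical} constructs the phase space and identifies it with that of \cite{BDS}. The main theorem is proved in Section \ref{sec:category} for the classical theory and in Section \ref{sec:quant} for the quantum theory. Sections \ref{sec:lin} and \ref{sec:states} derive the two further results of \cite{BDS}, on linearization and on states. Appendix \ref{app:CCR} recalls why quantization preserves injectivity.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Globally hyperbolic spacetimes}

Manifolds are non-empty, Hausdorff and second countable, and they may be disconnected. Manifolds, bundles and sections are smooth. A {\bf spacetime} is an oriented and time-oriented Lorentzian manifold $M$. We write $I^\pm$ and $J^\pm$ for the chronological and causal future/past. An open set $U\subseteq M$ is {\bf causally compatible} if $J^\pm_U(x)=J^\pm_M(x)\cap U$ for all $x\in U$. A {\bf Cauchy surface} is a set which each inextensible timelike curve meets exactly once, and $M$ is {\bf globally hyperbolic} if it has one.

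For a Cauchy surface $\Sigma$ and compact sets $K,K'\subseteq M$ the following holds; see \cite[Chapter 14]{ONeill} and \cite[Corollary A.5.4 and Lemma A.5.7]{BGP}.
\begin{itemize}
\item[(C1)] $M$ is the disjoint union of $\Sigma$ and the open sets $I^+(\Sigma)$ and $I^-(\Sigma)$.
\item[(C2)] The sets $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact.
\end{itemize}

\subsection{Affine field equations and morphisms}

Let $\bfA$ be an affine bundle over $M$, modeled on a real vector bundle $\bfV$ with a nondegenerate bilinear form $\ip{~}{~}$. Local sections of $\bfA$ can be glued with a partition of unity, so $\Gamma^\infty(\bfA)$ is non-empty. It is an affine space over $\Gamma^\infty(\bfV)$. We denote by $\DD:=\Gamma^\infty_0(\bfV)$ the compactly supported sections, and we put
\[
\pair{\sigma}{\sigma'}:=\int_M\vol\,\ip{\sigma}{\sigma'}
\]
whenever $\supp\sigma\cap\supp\sigma'$ is compact. A section which pairs to zero with all of $\DD$, in either slot, vanishes. The next definition is that of \cite[Definition 5.1]{BDS}.

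\begin{defi}
An object of the category $\Geo$ is a triple $X=(M,\bfA,P)$, with $M$ globally hyperbolic and $\bfA$ as above. The map $P:\Gamma^\infty(\bfA)\to\Gamma^\infty(\bfV)$ satisfies $P(s+\sigma)=Ps+L\sigma$ for a linear differential operator $L$ on $\bfV$ with two properties:
\begin{itemize}
\item $\pair{L\sigma}{\sigma'}=\pair{\sigma}{L\sigma'}$ whenever $\supp\sigma\cap\supp\sigma'$ is compact.
\item There are linear maps $G^\pm:\DD\to\Gamma^\infty(\bfV)$, the {\bf Green's operators}, such that $LG^\pm h=h=G^\pm Lh$ and $\supp G^\pm h\subseteq J^\pm(\supp h)$ for all $h\in\DD$.
\end{itemize}
A morphism $f:X_1\to X_2$ is a bundle map $\bfA_1\to\bfA_2$ which is an affine isomorphism on each fibre and whose linear part preserves $\ip{~}{~}$. It covers an isometric embedding $\underline f:M_1\to M_2$ which preserves orientation and time-orientation and has open, causally compatible image. Finally $P_1f^\ast=f^\ast P_2$, where $f^\ast$ denotes the pull-back of sections of $\bfA_2$ or $\bfV_2$.
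\end{defi}

We set $G:=G^+-G^-$ and write $f_\ast:\DD_1\to\DD_2$ for push-forward followed by extension by zero. Directly from the definition,
\begin{equation}\label{eq:push}
f^\ast(s+\sigma)=f^\ast s+f^\ast\sigma~,\quad L_1f^\ast=f^\ast L_2~,\quad f^\ast f_\ast h=h~,\quad \pair{f_\ast h}{\sigma}=\pair{h}{f^\ast\sigma}~.
\end{equation}
We call $f$ a {\bf Cauchy morphism} if $\underline f[M_1]$ contains a Cauchy surface of $M_2$. Two morphisms $f_j:X_j\to X_3$, $j=1,2$, are {\bf causally disjoint} if $\underline{f_1}[M_1]$ does not meet $J^+(\underline{f_2}[M_2])\cup J^-(\underline{f_2}[M_2])$.

\subsection{Green's operators}

\begin{lem}\label{lem:green}
\begin{itemize}
\item[(i)] $\pair{k}{Gh}=-\pair{Gk}{h}$ for all $h,k\in\DD$.
\item[(ii)] The kernel of $G$ is $L[\DD]$.
\item[(iii)] $f^\ast G_2f_\ast=G_1$ for every morphism $f:X_1\to X_2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $k\in\DD$, and let $u$ be a section supported in $J^\pm(K)$ with $K$ compact. By (C2) we may integrate by parts:
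\begin{equation}\label{eq:green}
\pair{k}{u}=\pair{LG^\mp k}{u}=\pair{G^\mp k}{Lu}~.
\end{equation}
Taking $u=G^\pm h$ gives (i).

For (ii), we have $GL=0$ on $\DD$. Conversely, if $Gk=0$, then $h:=G^+k=G^-k$ has compact support by (C2), and $Lh=k$.

For (iii), let $h\in\DD_1$. Both $u=G_1^\pm h$ and $u=f^\ast G_2^\pm f_\ast h$ solve $L_1u=h$ and are supported in $J^\pm_{M_1}(\supp h)$. For the second section this follows from (\ref{eq:push}) and causal compatibility. By (\ref{eq:green}) they have the same pairing with every $k\in\DD_1$, so they coincide.
\end{proof}

\begin{lem}\label{lem:slice}
Let $U\subseteq M$ be an open set containing a Cauchy surface $\Sigma$. For every $k\in\DD$ there is an $h\in\DD$ with $\supp(k-Lh)\subseteq U$.
\end{lem}
\begin{proof}
By (C1) there is a smooth partition of unity $\chi_-+\chi_0+\chi_+=1$ with $\supp\chi_\pm\subseteq I^\pm(\Sigma)$ and $\supp\chi_0\subseteq U$. The section
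\[
h:=\chi_+\,G^-k+\chi_-\,G^+k
\]
has compact support by (C2). A point $x\notin U$ lies in only one of the three sets $I^-(\Sigma)$, $U$, $I^+(\Sigma)$. Near $x$, one of $\chi_\pm$ therefore equals $1$ and the other equals $0$. So near $x$ we have $h=G^-k$ or $h=G^+k$, and in either case $Lh=k$.
\end{proof}

\section{Classical affine matter field theory}\label{sec:classical}

Fix an object $X=(M,\bfA,P)$.

\begin{defi}
An {\bf observable} is a function $F:\Gamma^\infty(\bfA)\to\bbR$ for which there is an $F'\in\DD$, its {\bf linear part}, such that
\[
F(s+\sigma)=F(s)+\pair{F'}{\sigma}\qquad\text{for all } s\in\Gamma^\infty(\bfA),~\sigma\in\Gamma^\infty(\bfV)~.
\]
The vector space of observables is denoted by $\OO$.
\end{defi}

The linear part is unique, and it vanishes exactly for the constant functions. Every $k\in\DD$ is a linear part, namely that of $s\mapsto\pair{k}{s-s_0}$ for any section $s_0$ of $\bfA$. Smearing the field equation with $h\in\DD$ gives the observable
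\[
E_h(s):=\pair{h}{Ps}~,\qquad E_h'=Lh~.
\]
The {\bf phase space} of $X$ is
\begin{equation}\label{eq:phasespace}
\EE:=\OO/\{E_h:h\in\DD\}~,\qquad \tau([F],[H]):=\pair{F'}{GH'}~.
\end{equation}

\begin{propo}\label{propo:null}
The bilinear form $\tau$ is well defined. It is antisymmetric if $\ip{~}{~}$ is symmetric, and symmetric if $\ip{~}{~}$ is antisymmetric. Its left and right null spaces both equal $\NN:=\bbR\,[1]$, and $[1]\neq0$.
\end{propo}
\begin{proof}
By Lemma \ref{lem:green} (i) we have $\pair{F'}{GH'}=-\pair{GF'}{H'}$. Together with $GE_h'=GLh=0$, this proves the first two claims. It also shows that $[F]$ lies in either null space if and only if $GF'=0$. By Lemma \ref{lem:green} (ii) this means that $F'=Lh$ for some $h\in\DD$, that is, that some $F-E_h$ is constant. Finally, if $E_h$ is constant, then $h=G^+Lh=0$ and so $E_h=0$. Hence $[1]\neq 0$.
\end{proof}

We now check that (\ref{eq:phasespace}) is the phase space of \cite{BDS}. That paper starts from the bundle $\bfA^\dagger$ of fibrewise affine maps $\bfA\to\bbR$, which contains the real functions on $M$ as the fibrewise constant maps. A section $\varphi\in\Gamma_0^\infty(\bfA^\dagger)$ has a linear part $\varphi_\bfV\in\DD$, defined by $\varphi(s+\sigma)=\varphi(s)+\ip{\varphi_\bfV}{\sigma}$, and it gives the observable
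\[
F_\varphi(s):=\int_M\vol\,\varphi(s)~,\qquad F_\varphi'=\varphi_\bfV~.
\]
The phase space of \cite{BDS} is the quotient of $\Gamma_0^\infty(\bfA^\dagger)$ by $\mathrm{Triv}:=\{a\in C_0^\infty(M):\int_M\vol\,a=0\}$ and then by $P^\ast[\DD]$. Here $P^\ast$ is any formal adjoint of $P$, which by definition means $F_{P^\ast h}=E_h$. The bilinear form is $\pair{\varphi_\bfV}{G\psi_\bfV}$. A morphism $f$ sends $\varphi$ to the section $f_\ast\varphi$ for which $(f_\ast\varphi)(s)$ is the extension by zero of $\varphi(f^\ast s)$.

\begin{lem}\label{lem:compare}
The map $\varphi\mapsto F_\varphi$ induces a form-preserving isomorphism from the phase space of \cite{BDS} onto $(\EE,\tau)$, and $F_{f_\ast\varphi}=F_\varphi\circ f^\ast$.
\end{lem}
\begin{proof}
If $F_\varphi=0$, then $\varphi_\bfV=0$, so $\varphi$ is a function on $M$ with integral zero. Thus the kernel is $\mathrm{Triv}$. Any $F\in\OO$ equals $F_\varphi$ for $\varphi=\ip{F'}{\,\cdot-s_0}+a$, where $a\in C_0^\infty(M)$ has integral $F(s_0)$. The remaining assertions restate the definitions.
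\end{proof}

\section{Categorical formulation}\label{sec:category}

Let $\VecBiLin$ be the category of real vector spaces with a bilinear form, whose morphisms are the {\it injective} linear maps preserving the forms. By Lemma \ref{lem:compare}, the following statement comprises \cite[Theorems 5.4--5.6]{BDS}.

\begin{theo}\label{theo:classical}
The assignments $\PhSp(X):=(\EE,\tau)$ and $\PhSp(f)[F]:=[F\circ f^\ast]$ define a covariant functor $\PhSp:\Geo\to\VecBiLin$ with the following properties:
\begin{itemize}
\item[(i)] If $f_j:X_j\to X_3$, $j=1,2$, are causally disjoint, then $\tau_3$ vanishes, in either order, between the images of $\PhSp(f_1)$ and $\PhSp(f_2)$.
\item[(ii)] If $f$ is a Cauchy morphism, then $\PhSp(f)$ is an isomorphism.
\end{itemize}
\end{theo}
\begin{proof}
Write $f_\ast F:=F\circ f^\ast$. This operation is linear and respects compositions and identities. From (\ref{eq:push}) and $P_1f^\ast=f^\ast P_2$ we read off that $f_\ast F\in\OO_2$ and
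\begin{equation}\label{eq:natural}
(f_\ast F)'=f_\ast F'~,\qquad f_\ast E_h=E_{f_\ast h}~,\qquad f_\ast1=1~.
\end{equation}
So $\PhSp(f)$ is well defined. It preserves the forms, because Lemma \ref{lem:green} (iii) gives
\[
\pair{f_\ast F'}{G_2f_\ast H'}=\pair{F'}{f^\ast G_2f_\ast H'}=\pair{F'}{G_1H'}~.
\]
Its kernel therefore lies in the null space $\bbR\,[1]$. Since $[1]$ is mapped to $[1]\neq0$, the kernel is trivial.

Proof of (i): The sections $f_{1\ast}F'$ and $G_3f_{2\ast}H'$ have disjoint supports, so their pairing vanishes. The same holds with the roles of $f_1$ and $f_2$ exchanged.

Proof of (ii): It remains to prove surjectivity. Let $F\in\OO_2$. Lemma \ref{lem:slice} with $U=\underline f[M_1]$ gives $h\in\DD_2$ and $k\in\DD_1$ such that $F'-L_2h=f_\ast k$. Choose $H\in\OO_1$ with $H'=k$. Then $F-E_h-f_\ast H$ has linear part zero, so it is a constant $c$. Hence $[F]=\PhSp(f)[H+c]$.
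\end{proof}

\section{Bosonic and fermionic quantization}\label{sec:quant}

Let $\Geo^{\mathrm{bos}}$ and $\Geo^{\mathrm{ferm}}$ be the full subcategories on which $\ip{~}{~}$ is symmetric and antisymmetric, respectively. Let $\astAlg$ be the category of complex unital $\ast$-algebras with injective unital $\ast$-homomorphisms. By Proposition \ref{propo:null} we can compose $\PhSp$ with the functors $\CCR$ and $\CAR$ of Appendix \ref{app:CCR}. This gives \cite[Theorems 6.3 and 6.4]{BDS}.

\begin{theo}\label{theo:quantum}
The covariant functors
\begin{align*}
\QFT^{\mathrm{bos}}&:=\CCR\circ\PhSp:\Geo^{\mathrm{bos}}\to\astAlg~,\\
\QFT^{\mathrm{ferm}}&:=\CAR\circ\PhSp:\Geo^{\mathrm{ferm}}\to\astAlg
\end{align*}
are locally covariant quantum field theories. That is, for $\QFT$ either of them:
\begin{itemize}
\item[(i)] If $f_1,f_2$ are causally disjoint, then the images of $\QFT(f_1)$ and $\QFT(f_2)$ commute in the bosonic case and super-commute in the fermionic case.
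\item[(ii)] If $f$ is a Cauchy morphism, then $\QFT(f)$ is an isomorphism.
\end{itemize}
\end{theo}
\begin{proof}
Each $\QFT(f)$ is injective by Theorem \ref{theo:classical} and Lemma \ref{lem:PBW}. By Theorem \ref{theo:classical} (i) and the relations (\ref{eq:relations}), the generators of the two images commute in the bosonic case and anticommute in the fermionic case. A product $a$ of $m$ generators of the first image and a product $b$ of $n$ generators of the second thus satisfy $ab=ba$ or $ab=(-1)^{mn}ba$, respectively. This proves (i). Property (ii) follows from Theorem \ref{theo:classical} (ii), since functors preserve isomorphisms.
\end{proof}

\section{Linearization functor}\label{sec:lin}

The linear theory underlying $X$ has the phase space $\EE_\lin:=\DD/L[\DD]$, with the form $\tau_\lin([h],[k]):=\pair{h}{Gk}$. Morphisms act on it by $[h]\mapsto[f_\ast h]$. We recover \cite[Theorem 7.7 and Corollary 7.8]{BDS}.

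\begin{theo}
The map $[F]\mapsto[F']$ induces a natural isomorphism $(\EE/\NN,\tau)\to(\EE_\lin,\tau_\lin)$, and hence natural isomorphisms of the associated $\CCR$ or $\CAR$ algebras.
\end{theo}
\begin{proof}
The map $\EE\to\EE_\lin$ is well defined since $E_h'=Lh$. It is surjective and preserves the forms, and it is natural by (\ref{eq:natural}). Its kernel consists of the classes with $F'\in L[\DD]$, and these make up $\NN$ by the proof of Proposition \ref{propo:null}.
\end{proof}

\section{Induction of states}\label{sec:states}

As in \cite[Section 8]{BDS}, let $X$ be bosonic and let $\widehat s$ be a solution of $P\widehat s=0$. Since $E_h(\widehat s)=0$, the formula
\[
\kappa\big(\Psi([F])\big):=\Psi([F'])+F(\widehat s)\,\oone
\]
does not depend on the representative $F$. It respects the relations (\ref{eq:relations}), so it defines a unital $\ast$-homomorphism $\kappa:\QFT^{\mathrm{bos}}(X)\to\CCR(\EE_\lin,\tau_\lin)$.

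Let $\Omega$ be a quasi-free state on the target, with two-point distribution $w$. Thus $\Omega(\Psi([k_1])\cdots\Psi([k_n]))$ is the sum, over all partitions of $\{1,\dots,n\}$ into pairs $\{i<j\}$, of the products $\prod w(k_i,k_j)$. The state $\Omega\circ\kappa$ has the $n$-point distributions
\[
\omega_n(\varphi_1,\dots,\varphi_n):=(\Omega\circ\kappa)\big(\Psi([F_{\varphi_1}])\cdots\Psi([F_{\varphi_n}])\big)~,\qquad\varphi_i\in\Gamma^\infty_0(\bfA^\dagger)~.
\]
Their truncations $\omega_n^{\mathrm T}$ are determined recursively by writing $\omega_n$ as the sum, over all partitions of $\{1,\dots,n\}$, of the product of the truncations on the blocks.

To state the microlocal spectrum condition \cite{BFK,Sanders}, take points $x_1,\dots,x_n\in M$ and finitely many piecewise smooth curves, each joining some $x_i$ to some $x_j$ with $i<j$. Let each curve carry a parallel, future pointing, causal covector field $\xi$. Such a curve contributes $\xi(x_i)$ at the index $i$ and $-\xi(x_j)$ at the index $j$. Let $\zeta_i$ be the sum of the contributions at $i$, and let $\Gamma_n$ be the set of all $(x_1,\zeta_1;\dots;x_n,\zeta_n)$ outside the zero section which arise in this way. The {\bf microlocal spectrum condition} requires $\WF(\omega_n)\subseteq\Gamma_n$ for all $n$. Wavefront sets are taken componentwise in local frames. Of the Hadamard condition on $\Omega$ we need only the inclusion $\WF(w)\subseteq\Gamma_2$.

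\begin{propo}
We have $\omega_n^{\mathrm T}=0$ for all $n>2$. If $\WF(w)\subseteq\Gamma_2$, then $\Omega\circ\kappa$ satisfies the microlocal spectrum condition.
\end{propo}
\begin{proof}
Multiplying out the factors $\Psi([\varphi_{i\,\bfV}])+F_{\varphi_i}(\widehat s)\,\oone$ and using that $\Omega$ is quasi-free, we get
\begin{equation}\label{eq:wick}
\omega_n(\varphi_1,\dots,\varphi_n)=\sum_{I}~\prod_{\{i<j\}\in I}w(\varphi_{i\,\bfV},\varphi_{j\,\bfV})\prod_{\{l\}\in I}F_{\varphi_l}(\widehat s)~,
\end{equation}
where $I$ runs over the partitions of $\{1,\dots,n\}$ into pairs and singletons. This is the recursion for the truncations, solved with $\omega_n^{\mathrm T}=0$ for $n>2$. The first claim follows.

The distribution $\varphi\mapsto F_\varphi(\widehat s)$ is smooth, and composing $w$ with the smooth bundle map $\varphi\mapsto\varphi_\bfV$ does not enlarge its wavefront set. The wavefront set of a tensor product lies in the product of the wavefront sets of the factors, each enlarged by the zero section \cite[Theorem 8.2.9]{Hormander}. So a point in the wavefront set of a term of (\ref{eq:wick}) has $\zeta_l=0$ for each singleton, and for each pair either $\zeta_i=0=\zeta_j$ or $(x_i,\zeta_i;x_j,\zeta_j)\in\Gamma_2$. The curves belonging to the pairs of the second kind, taken together, show that the point lies in $\Gamma_n$.
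\end{proof}

\appendix

\section{The $\CCR$ and $\CAR$ functors}\label{app:CCR}

Let $(\EE,\tau)$ be an object of $\VecBiLin$. In the $\CCR$ case $\tau$ is antisymmetric, and we put $\epsilon:=1$ and $c:=i\tau$. In the $\CAR$ case $\tau$ is symmetric, and we put $\epsilon:=-1$ and $c:=\tau$. Write $[a,b]_\epsilon:=ab-\epsilon\,ba$. The algebra $\CCR(\EE,\tau)$ or $\CAR(\EE,\tau)$ is the complex unital algebra generated by symbols $\Psi(v)$, real-linear in $v\in\EE$, subject to
\begin{equation}\label{eq:relations}
[\Psi(v),\Psi(w)]_\epsilon=c(v,w)\,\oone~.
\end{equation}
Its involution is $\Psi(v)^\ast=\Psi(v)$, and in the $\CAR$ case the generators are odd. A morphism $T$ of $\VecBiLin$ induces the $\ast$-homomorphism $\Psi(v)\mapsto\Psi(Tv)$, compatibly with composition. We include the classical Poincar\'e--Birkhoff--Witt argument for the following fact; for Clifford algebras see \cite{Chevalley}.

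\begin{lem}\label{lem:PBW}
The homomorphism induced by a morphism $T$ of $\VecBiLin$ is injective.
\end{lem}
\begin{proof}
Choose a totally ordered basis of $\EE$. By (\ref{eq:relations}), the algebra is spanned by the ordered monomials $\Psi(e_1)\cdots\Psi(e_n)$ in basis vectors $e_1\leq\dots\leq e_n$, with strict inequalities if $\epsilon=-1$. We show that they are linearly independent.

Let $S$ be the complexified symmetric ($\epsilon=1$) or exterior ($\epsilon=-1$) algebra of $\EE$. Let $m_v$ be left multiplication by $v$. Let $\partial_v$ be the derivation of $S$, odd if $\epsilon=-1$, with $\partial_vw=\frac12c(v,w)$ for $w\in\EE$. Then
\[
[m_v,m_w]_\epsilon=[\partial_v,\partial_w]_\epsilon=0~,\qquad[\partial_v,m_w]_\epsilon=[m_v,\partial_w]_\epsilon=\tfrac12c(v,w)~,
\]
so $\Psi(v)\mapsto m_v+\partial_v$ defines a representation on $S$. In it, an ordered monomial sends $1$ to $e_1\cdots e_n$ plus terms of lower degree. These vectors are linearly independent, hence so are the ordered monomials.

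Since $T$ is injective, it maps an ordered basis to part of an ordered basis. The induced homomorphism then maps distinct ordered monomials to distinct ordered monomials, and so it is injective.
\end{proof}

\end{document}
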